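# Sharp confidence intervals for post-model-selection predictors in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study confidence intervals for the predictor of a linear model chosen by an arbitrary data-driven rule. The intervals of Bachoc, Leeb and Pötscher (2019) are valid at each new covariate vector, but their multiplier can be of order $\sqrt p$, where $p$ is the number of regressors. We determine the worst-case price of selection when coverage is required over a population of new covariate vectors. It is an explicit function of the logarithm of the number of candidate models divided by an effective dimension, and no recentering can lower it. When this ratio tends to zero, unadjusted intervals are asymptotically exact after every selection rule. For well-conditioned designs and models of size proportional to $p$, this condition is also necessary. The coverage results extend to misspecified regression with sub-Gaussian data, provided model size and log-cardinality are $o(n)$.

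*AMS Mathematics Subject Classification:* 62F25, 62J05, 60E15.

## 1 Introduction and overview

A regression model is often selected and fitted on the same data. The usual, or 'naive', confidence intervals can then undercover, and the distribution needed to correct them cannot in general be estimated uniformly (Leeb and Pötscher, 2006). Berk et al. (2013) obtained intervals that are valid after any selection rule by covering the projection coefficients of all candidate models simultaneously. Bachoc, Leeb and Pötscher (2019), henceforth BLP, did the same for the predictor at a new covariate vector $x_0$.

This protection becomes expensive as the number $p$ of regressors grows. Even for orthogonal designs, BLP find that the multiplier of the standard error can be of order $\sqrt p$. If only the selected components of $x_0$ are observed, their multipliers have this order for every $x_0$, except possibly for models containing almost all regressors. For the population predictor, their main theorem keeps $p$ fixed and restricts the selection rule.

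A fitted model is ordinarily used at many covariate vectors. Moreover, the optimality property that motivates the population predictor refers to a random $x_0$ (BLP, Remark 3.2). We therefore ask how long intervals must be to cover over a distribution $\mathcal L$ of new points. The selection rule is unrestricted and may know $\mathcal L$.

The answer depends on
$$
\kappa=\frac{\log(\text{number of candidate models})}{d},
$$
where the effective dimension $d$ is typically of the order of the model size. At confidence level $1-\alpha$, the multiplier is the solution $K=K_\alpha(\kappa)\ge\Phi^{-1}(1-\alpha/2)$ of
$$
\alpha\log\frac{\alpha}{q}+(1-\alpha)\log\frac{1-\alpha}{1-q}=\kappa,
\qquad q=2(1-\Phi(K)). \tag{1}
$$
We prove the following.

1. The multiplier (1) is valid for every design and every selection rule (Theorem 2.1). Under selection among all subsets, it stays bounded when $d$ is proportional to $p$. It requires no search over models and no unselected components of $x_0$.
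2. It cannot be lowered for any $\kappa>0$, even if the intervals are centered arbitrarily (Theorem 2.5).
3. If $\kappa\to0$, the standardized post-selection error is asymptotically standard normal at all but a vanishing fraction of points (Theorem 2.3). For well-conditioned designs, Gaussian new points and models of size proportional to $p$, naive intervals are universally valid if and only if $\kappa\to0$ (Theorem 2.6).
4. The same multiplier and the same normal limit apply to the population predictor under misspecification and heteroskedasticity (Theorems 3.2 and 3.3). Model size and log-cardinality need only be $o(n)$.

These guarantees are weaker than coverage at every prescribed $x_0$. At an individual point the order $\sqrt p$ can be necessary (BLP, Proposition 2.9). We do not determine the worst-case constant for that problem, which Berk et al. and BLP left open.

We next discuss related work. Simultaneous post-selection inference has been extended to general models by Bachoc, Preinerstorfer and Steinberger (2020), and to computable model-free regions by Kuchibhotla et al. (2020). The uniform Euclidean error bounds of Kuchibhotla et al. (2018), combined with Markov's inequality, suggest the order of our multiplier. They give neither (1) nor the validity of naive intervals. Zhao, Witten and Shojaie (2021) justify naive intervals when the lasso selects a deterministic model with high probability, whereas our selected model may remain highly random. Closest in spirit is Leeb (2009), who obtains prediction intervals for a new response after a particular selection among many models, under Gaussian sampling.

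Coverage averaged over targets appears in Wahba (1983) and Benjamini and Yekutieli (2005). Russo and Zou (2016) and Banerjee (2026) bound the effect of selection by the information that it uses. In our setting this information is divided by the dimension. The phenomenon is related to the near-normality of most projections of a high-dimensional distribution (Diaconis and Freedman, 1984).

Our Gaussian upper bounds are short consequences of the inequality of Brascamp and Lieb (1976), in the geometric form of Ball (1989) and the entropy form of Carlen and Cordero-Erausquin (2009). For non-Gaussian data we prove a version of this inequality for sums of independent vectors in dimension $o(n)$. Its proof discretizes the heat-flow method of Carlen, Lieb and Loss (2004).

Section 2 treats fixed designs and contains the optimality results. Section 3 treats the population predictor, and Section 4 concludes. Proofs are given in Appendices A–C.

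## 2 Confidence intervals for the design-dependent target

### 2.1 The framework

Let $Y=\mu+\sigma Z$, where $\mu\in\mathbb R^n$ is arbitrary and $Z\sim N(0,I_n)$. We take $\sigma>0$ as known; see Remark 2.2(ii). Let $X$ be a fixed $n\times p$ matrix, with $p>n$ allowed. For $M\subseteq\{1,\dots,p\}$, write $X[M]$ and $x[M]$ for the columns and components indexed by $M$.

The universe $\mathcal M$ is a collection of nonempty sets $M$ for which $X[M]$ has full column rank. A *selector* $\hat M$ is any measurable, possibly randomized, rule that maps the data into $\mathcal M$. Put
$$
s_M(x)=X[M](X[M]'X[M])^{-1}x[M].
$$
The least squares predictor is $x[M]'\hat\beta_M=s_M(x)'Y$. The *design-dependent target* is $x[M]'\beta_M^{(n)}=s_M(x)'\mu$. The standardized error is
$$
T_M(x)=\frac{x[M]'(\hat\beta_M-\beta_M^{(n)})}{\sigma\|s_M(x)\|}=\bar s_M(x)'Z,
\qquad \bar s_M(x)=\frac{s_M(x)}{\|s_M(x)\|}.
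$$
Throughout, $\|\cdot\|$ is the Euclidean norm for vectors and the spectral norm for matrices.

Let $\mathcal L$ be a distribution on $\mathbb R^p$ under which $x[M]\ne0$ almost surely for every $M\in\mathcal M$. The *effective dimension* of $M$ is
$$
d_M=\Big\|\int\bar s_M(x)\bar s_M(x)'\,\mathcal L(dx)\Big\|^{-1}.
$$
The matrix here has trace one and rank at most $|M|$, so $1\le d_M\le|M|$. Two cases are worth noting.

- If $\mathcal L=N(0,X'X/n)$, then $\bar s_M(x)$ is uniform on the unit sphere of the column space of $X[M]$. Thus $d_M=|M|$, however collinear $X$ is.
- If $\mathcal L$ is uniform on $m$ given points, then $d_M$ is $m$ divided by the largest eigenvalue of the correlation matrix of the $m$ predictors.

Fix $\alpha\in(0,1)$ and write
$$
q(K)=2(1-\Phi(K)),\qquad
\operatorname{kl}(a,q)=a\log\frac aq+(1-a)\log\frac{1-a}{1-q}.
$$
Equation (1) reads $\operatorname{kl}(\alpha,q(K))=\kappa$. Its solution $K_\alpha(\kappa)$ is continuous and increasing, with $K_\alpha(0)=K_{naive}:=\Phi^{-1}(1-\alpha/2)$. Moreover,
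$$
K_\alpha(\kappa)^2\le\frac{2\kappa}{\alpha}+2\log\frac e\alpha,
\qquad
K_\alpha(\kappa)^2\sim\frac{2\kappa}{\alpha}\quad(\kappa\to\infty). \tag{2}
$$
The inequality follows from $\operatorname{kl}(\alpha,q)\ge\alpha\log(\alpha/q)-\alpha$ and $q(K)\le e^{-K^2/2}$. The asymptotic relation follows from $\log q(K)\sim-K^2/2$.

For $\alpha=0.05$ and $\kappa=0,\ 0.01,\ 0.1,\ 1$, the multiplier is approximately $1.96,\ 2.24,\ 3.00,\ 6.61$.

### 2.2 The confidence intervals

Choose $\delta\in(0,1)$ and nonrandom weights $\omega_M>0$ with $\sum_M\omega_M\le1$. Set
$$
\ell_M=\log\frac1{\delta\omega_M},\qquad
CI_M(x)=x[M]'\hat\beta_M\pm K_\alpha(\ell_M/d_M)\,\sigma\|s_M(x)\|. \tag{3}
$$

**Theorem 2.1.** *For every $X,\mathcal L,\mu,\sigma$ and every selector,*
$$
P\Big(\mathcal L\big\{x:\ x[\hat M]'\beta^{(n)}_{\hat M}\in CI_{\hat M}(x)\big\}\ge1-\alpha\Big)\ge1-\delta.
$$

In particular, the coverage probability at an independent $x_0\sim\mathcal L$ is at least $(1-\alpha)(1-\delta)$.

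For selection among all subsets with $p\ge2$, take $\omega_M^{-1}=p\binom p{|M|}$ and $\delta=1/p$. Then
$$
\ell_M\le3|M|\log(ep/|M|). \tag{4}
$$
If $d_M$ is of order $|M|$, the multiplier is $O(\sqrt{\log(ep/|M|)})$. It is therefore bounded for models that contain a fixed fraction of the regressors. This gain is a high-dimensional one, and for small $p$ the constants of BLP can be smaller.

**Remark 2.2.** (i) *(Other targets)* Theorem 2.1 holds with the same proof if $\mathcal L$ depends on $M$. The uniform distribution on the standard basis vectors indexed by $M$ gives control of the false coverage proportion for the coefficients of Berk et al. (2013). Weighting the rows of $X$ by their leverages in model $M$ gives intervals for the fitted values, with $d_M=|M|$ for every design.

(ii) *(Unknown variance)* One may replace $\sigma$ in (3) by any upper confidence bound of level $1-\delta'$. The failure probability is then at most $\delta+\delta'$. The bound need not be independent of $Y$.

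### 2.3 Coverage at individual points

The next result concerns the sampling distribution at a fixed $x$. Write $\pi_M=P(\hat M=M)$ and
$$
H(\hat M)=\sum_M\pi_M\log(1/\pi_M)\le\log|\mathcal M|.
$$
Let $D(x)$ be the Kullback–Leibler divergence of the law of $T_{\hat M}(x)$ from $N(0,1)$. For $\pi_M>0$, let $D_M(x)$ be the same divergence for the conditional law given $\hat M=M$.

**Theorem 2.3.** *Let $d=\min_Md_M$. For every $\mu,\sigma$ and every selector,*
$$
\int D_M\,d\mathcal L\le\frac{\log(1/\pi_M)}{d_M},
\qquad
\int D\,d\mathcal L\le\frac{H(\hat M)}d.
$$

**Corollary 2.4.** *Let $m_K(x)=P(|T_{\hat M}(x)|>K)$ be the noncoverage probability at $x$ of the interval with multiplier $K$.*

*(a) The naive interval satisfies $\int(m_{K_{naive}}-\alpha)^2\,d\mathcal L\le H(\hat M)/(2d)$.*

*(b) If $\varepsilon>0$ and $K=K_\alpha(\log|\mathcal M|/(\varepsilon d))$, then $m_K(x)\le\alpha$ outside a set of $\mathcal L$-measure at most $\varepsilon$.*

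Part (b) is pointwise coverage, up to an exceptional set that depends on $\mu$, $\sigma$ and the selector. The first inequality in Theorem 2.3 also gives approximate coverage conditional on the selected model, at most points, whenever $\log(1/\pi_M)$ is small relative to $d_M$.

### 2.4 On the optimality of the multiplier

Consider competing intervals
$$
c(x,M,Y)\pm K\sigma\|s_M(x)\|
$$
with arbitrary measurable centers. Along a sequence of problems $(X,\mathcal M,\mathcal L)$, call $K$ *insufficient* if the following holds. For every sequence of centers, there are means and selectors such that, with probability tending to one, the target is missed on a set of $\mathcal L$-measure greater than $\alpha$.

**Theorem 2.5.** *(a) Let $\kappa>0$. There is a sequence of problems with $X=I_p$ and*
$$
|M|=d_M=k\to\infty\ \text{ for all }M\in\mathcal M,\qquad
\frac{\log|\mathcal M|}k\to\kappa,\qquad \log p=O(\log^2k),
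$$
*for which every constant $K<K_\alpha(\kappa)$ is insufficient.*

*(b) Let $k$ be a multiple of $\lceil1/\alpha\rceil$, let $p=kR$ with $R\to\infty$, and let $X=I_p$. Let $\mathcal M$ consist of the models with one regressor from each of $k$ disjoint groups of size $R$. For every $\varepsilon\in(0,1)$ there are distributions $\mathcal L$, with a common value $d_M=d$ of order $k$, for which $(1-\varepsilon)K_\alpha(\log|\mathcal M|/d)$ is insufficient.*

With equal weights and $\delta=1/k$, the multiplier (3) converges to $K_\alpha(\kappa)$ in the setting of (a). Hence the function in (1) is exact. Part (b) gives first-order sharpness in the usual sparse regime. Its universe is contained in that of all models of size $k$ and has asymptotically the same log-cardinality.

Theorem 2.5 concerns specially chosen problems. The threshold for naive intervals is sharp for every universe in the following class.

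**Theorem 2.6.** *Consider a sequence of problems in which all models have size $k\to\infty$, both $p/k$ and the condition number of $X'X$ are bounded, and $x_0\sim N(0,X'X/n)$ is independent of $(Y,\hat M)$. Then*
$$
\inf_{\mu,\sigma,\hat M}P\big(|T_{\hat M}(x_0)|\le K_{naive}\big)\to1-\alpha
\quad\Longleftrightarrow\quad
\log|\mathcal M|=o(k).
$$
*If $\liminf\log|\mathcal M|/k>0$, the coverage is eventually below $1-\alpha$ by a fixed amount already for $\mu=0$ and the selector that minimizes the residual sum of squares.*

## 3 Confidence intervals for the design-independent target

Now let $(x_i,y_i)$, $1\le i\le n$, be independent copies of $(x,y)\in\mathbb R^p\times\mathbb R$, and let $\mathcal L$ be the unknown law of $x$. The distribution, $p$, $\mathcal M$ and the selector may all depend on $n$. No linear model is assumed. Define
$$
\Sigma_M=E\,x[M]x[M]',\qquad
\beta_M^{(\star)}=\Sigma_M^{-1}E\,x[M]y,\qquad
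\sigma_M^2=E(y-x[M]'\beta_M^{(\star)})^2.
$$
The *design-independent target* is $x_0[\hat M]'\beta^{(\star)}_{\hat M}$. Put
$$
w_M=\Sigma_M^{-1/2}x[M],\qquad e_M=(y-x[M]'\beta_M^{(\star)})/\sigma_M.
$$
We write $\|\cdot\|_{\psi_2}$ and $\|\cdot\|_{\psi_1}$ for the sub-Gaussian and sub-exponential norms.

**Condition 3.1.** For each $M\in\mathcal M$, the matrix $\Sigma_M$ is invertible, $\sigma_M>0$, and $w_M\ne0$ almost surely. There is a constant $L$, not depending on $n$ or $M$, such that for every unit vector $a$ the variables
$$
e_M,\qquad a'w_M,\qquad |M|^{1/2}a'w_M/\|w_M\|
$$
have $\psi_2$-norm at most $L$, and $E\,e_M^2(a'w_M)^2\ge1/L$.

This condition holds with an absolute constant for every nondegenerate centered Gaussian law of $(x,y)$, whatever the collinearity or signal strength. It also allows nonlinear regression functions and heteroskedasticity. The third norm bound follows from the second whenever $P(\|w_M\|^2\le c|M|)\le2e^{-c|M|}$ for a fixed $c>0$.

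Let $\rho=\rho_n\to0$ be a given sequence with $\max_M|M|\le n\rho$. Let $\hat r_{i,M}$ be the least squares residuals in model $M$, and let $\hat\sigma_M^2$ be their mean square. We use a sandwich estimator with mildly clipped residuals:
$$
\hat\Sigma_M=\frac1n\sum_ix_i[M]x_i[M]',\qquad
\hat V_M=\frac1n\sum_i\min(\hat r_{i,M}^2,\rho^{-1/8}\hat\sigma_M^2)\,x_i[M]x_i[M]',
$$
$$
\hat C_M=n^{-1}\hat\Sigma_M^{-1}\hat V_M\hat\Sigma_M^{-1},\qquad
\widehat{se}_M(x)^2=x[M]'\hat C_Mx[M].
$$
The effective dimension is estimated from the training covariates by
$$
\hat d_M=\Big\|\frac1n\sum_i
\frac{\hat C_M^{1/2}x_i[M]x_i[M]'\hat C_M^{1/2}}{\widehat{se}_M(x_i)^2}\Big\|^{-1}.
$$
With $\ell_M$ as in (3), set
$$
CI_M^\star(x)=x[M]'\hat\beta_M\pm K_\alpha(\ell_M/\hat d_M)\,\widehat{se}_M(x),
\qquad
\hat T_M(x)=\frac{x[M]'(\hat\beta_M-\beta_M^{(\star)})}{\widehat{se}_M(x)}.
$$
If a required matrix is singular, take $CI_M^\star=\mathbb R$ and $\hat T_M=0$.

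**Theorem 3.2.** *Suppose Condition 3.1 holds, $\delta\to0$, and $\max_M\ell_M\le n\rho$. Then, for every sequence of selectors,*
$$
\mathcal L\big\{x:\ x[\hat M]'\beta^{(\star)}_{\hat M}\in CI^\star_{\hat M}(x)\big\}\ge1-\alpha-o_p(1).
$$
*Moreover, with probability tending to one, $\hat d_M\ge c|M|$ for all $M\in\mathcal M$, where $c>0$ depends only on $L$.*

By (4), if $p\to\infty$ and $s\log(ep/s)=o(n)$, the theorem covers arbitrary selection among all models of size at most $s$. The multiplier is then $O_p(\sqrt{\log(ep/|\hat M|)})$. In particular, all subsets are allowed when $p=o(n)$. No external variance estimator is needed.

**Theorem 3.3.** *Suppose Condition 3.1 holds. Suppose also that $P(|\hat M|\ge k_n)\to1$ and $H(\hat M)=o(k_n)$ for some $k_n\to\infty$. Then*
$$
\sup_t\big|\mathcal L\{x:\hat T_{\hat M}(x)\le t\}-\Phi(t)\big|\to0
\quad\text{in probability}, \tag{5}
$$
*and*
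$$
\int\sup_t\big|P(\hat T_{\hat M}(x)\le t)-\Phi(t)\big|\,\mathcal L(dx)\to0. \tag{6}
$$

By (5), intervals with multiplier $K_{naive}$ are asymptotically exact conditionally on the training data. By (6), they are asymptotically exact in the ordinary frequentist sense at all but a vanishing fraction of points. Omitting the clipping only lengthens them, so the usual sandwich intervals are asymptotically valid as well.

**Remark 3.4.** (i) *(The entropy condition)* It holds for every selector if $\log|\mathcal M|=o(k_n)$. This includes arbitrary choice among polynomially many prespecified models whose sizes grow faster than $\log n$. The selected model need not converge in any sense.

(ii) *(The dimension)* Even without selection, inference on a prescribed contrast in misspecified regression faces a bias problem once the dimension reaches order $\sqrt n$; see Chang, Kuchibhotla and Rinaldo (2023). Theorem 3.3 shows that, throughout the range $|M|=o(n)$, this bias affects only a vanishing fraction of predictions.

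## 4 Conclusion

Over a population of new covariate vectors, the worst-case price of arbitrary model selection is the function $K_\alpha(\kappa)$ in (1). No adjustment is needed asymptotically for subexponentially many models, and a bounded multiplier suffices for exponentially many. The same multiplier applies to the population predictor in misspecified high-dimensional regression.

The optimality statement is a worst case over problems with a given $\kappa$, and it concerns procedures that must work for all selectors. Smaller multipliers can exist for a particular selector, distribution $\mathcal L$ or universe. In particular, we have not determined the best constant for the full power set when the model size is proportional to $p$.

## Appendix A: A Brascamp–Lieb inequality for sums

In the appendices $N$ is a standard normal variable, and positive constants $c,C$ may change from line to line.

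**Lemma A.1.** *Let $x\mapsto u_x$ be a measurable family of unit vectors in $\mathbb R^k$ with $\|\int u_xu_x'\,d\mathcal L\|\le1/d$. Let $\varphi_x(s)$ be real-valued and jointly measurable.*

*(a) Let $\xi_1,\dots,\xi_n$ be independent copies of a centered vector $\xi$ with covariance $I_k$. Assume that, for all unit vectors $a$ and all $r\ge1$,*
$$
\|a'\xi\|_{\psi_1}\le A,\qquad P(\|\xi\|^2>Ar(k+r))\le2e^{-r}. \tag{7}
$$
*Assume that every $\varphi_x$ and its first four derivatives are bounded by $B$. There are $c,C$, depending only on $A$ and $B$, such that for $k\le cn$ the sum $S=n^{-1/2}\sum_i\xi_i$ satisfies*
$$
\log E\exp\Big(d\int\varphi_x(u_x'S)\,d\mathcal L\Big)
\le d\int\log Ee^{\varphi_x(N)}\,d\mathcal L+Ck\sqrt{k/n}. \tag{8}
$$

*(b) If $S\sim N(0,I_k)$, then (8) holds without its last term for every bounded $\varphi$.*

Part (b) is the classical inequality. Part (a) shows that non-Gaussianity changes the exponent by only $o(k)$ when $k=o(n)$.

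**Proof.** (a) Taking traces gives $d\le k$. Put $\epsilon=\sqrt{k/n}$ and, for $0\le t\le1$,
$$
\psi_x(t,s)=\log Ee^{\varphi_x(s+\sqrt{1-t}\,N)},\qquad
\Psi(t,z)=d\int\psi_x(t,u_x'z)\,d\mathcal L.
$$
The function $e^{\psi_x}$ solves the backward heat equation, lies in $[e^{-B},e^B]$, and has four bounded spatial derivatives. Hence $\partial_t^2\psi_x$ and the first three spatial derivatives of $\psi_x$ are bounded by $C$, and
$$
\partial_t\psi_x+\tfrac12\partial_s^2\psi_x+\tfrac12(\partial_s\psi_x)^2=0. \tag{9}
$$

Fix $t\in[1/n,1]$ and $z\in\mathbb R^k$. All derivatives below are evaluated at $(t,u_x'z)$. Write
$$
\Psi(t,z+\xi/\sqrt n)-\Psi(t,z)=G+J,
$$
where $G=b'\xi/\sqrt n$ and $b=d\int(\partial_s\psi_x)u_x\,d\mathcal L$. For a unit vector $a$, the Cauchy–Schwarz inequality gives $(a'b)^2\le d\int(\partial_s\psi_x)^2d\mathcal L$. Therefore
$$
EG=0,\qquad EG^2\le\frac dn\int(\partial_s\psi_x)^2d\mathcal L,\qquad
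\|G\|_{\psi_1}\le C\epsilon.
$$

Since $E(u_x'\xi)^2=1$ and $E|u_x'\xi|^3\le C$, Taylor's formula gives
$$
EJ\le\frac d{2n}\int\partial_s^2\psi_x\,d\mathcal L+C\epsilon^3.
$$
The bounds on the first two derivatives, together with $d\int(u_x'\xi)^2d\mathcal L\le\|\xi\|^2$, also give
$$
|J|\le C\min\big(\|\xi\|^2/n,\ \epsilon\|\xi\|\big).
$$
As $E\|\xi\|^4\le Ck^2$, we obtain $EJ^2\le C\epsilon^4$, and hence $E|GJ|\le C\epsilon^3$.

On the event $\|\xi\|^2\le Ar(k+r)$ we have $|J|\le C\epsilon r$. This follows from the first term in the minimum if $r\le k$, and from the second if $r>k$. Thus $\|J\|_{\psi_1}\le C\epsilon$.

Now use $e^y\le1+y+y^2/2+|y|^3e^{|y|}$. For sufficiently small $\epsilon$, the preceding estimates and (9) yield
$$
\begin{aligned}
\log Ee^{G+J}
&\le EJ+\tfrac12EG^2+C\epsilon^3\\
&\le-n^{-1}\partial_t\Psi(t,z)+C\epsilon^3\\
&\le\Psi(t-1/n,z)-\Psi(t,z)+C\epsilon^3.
\end{aligned}
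$$
The last step uses $d/n^2\le\epsilon^3$. Equivalently,
$$
Ee^{\Psi(t,z+\xi/\sqrt n)}\le e^{\Psi(t-1/n,z)+C\epsilon^3}.
$$
Integrating out $\xi_n,\dots,\xi_1$ in turn gives $\log Ee^{\Psi(1,S)}\le\Psi(0,0)+Cn\epsilon^3$, which is (8).

(b) For smooth $\varphi$, apply (a) to Gaussian summands and let $n\to\infty$. For bounded measurable $\varphi$, convolve each $\varphi_x$ with a Gaussian kernel and let the bandwidth tend to zero. The convolutions converge boundedly and almost everywhere. Since each $u_x'S$ has a density, Fubini's theorem and dominated convergence give the claim. ∎

## Appendix B: Proofs for Section 2

**Proof of Theorem 2.1.** Fix $M$. Put $K=K_\alpha(\ell_M/d_M)$, $q=q(K)<\alpha$, and $F=\mathcal L\{x:|T_M(x)|>K\}$. Lemma A.1(b), with $\varphi_x(s)=\lambda\mathbf 1(|s|>K)$, gives
$$
Ee^{\lambda d_MF}\le(1-q+qe^\lambda)^{d_M}.
$$
Markov's inequality, optimized over $\lambda>0$, yields
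$$
P(F\ge\alpha)\le e^{-d_M\operatorname{kl}(\alpha,q)}=\delta\omega_M.
$$
Summing over $M$ completes the proof. ∎

**Proof of Theorem 2.3.** Fix $M$ with $\pi_M>0$. Put $u_x=\bar s_M(x)$ and $g(z)=P(\hat M=M\mid Z=z)/\pi_M$. Conditionally on $\hat M=M$, the density of $T_M(x)$ relative to $N(0,1)$ is
$$
f_x(s)=Eg\big(Z+(s-u_x'Z)u_x\big)\le1/\pi_M.
$$
For $\eta>0$ let $\Xi=d_M\int\log(f_x(u_x'Z)+\eta)\,d\mathcal L$. Jensen's inequality and Lemma A.1(b) give
$$
d_M\int D_M\,d\mathcal L
\le E(\Xi\mid\hat M=M)
\le\log\frac{Ee^\Xi}{\pi_M}
\le\log\frac1{\pi_M}+d_M\log(1+\eta).
$$
Letting $\eta\to0$ proves the first claim. The second follows from $D\le\sum_M\pi_MD_M$, which holds by convexity. ∎

**Proof of Corollary 2.4.** By the data-processing inequality, $\operatorname{kl}(m_K(x),q(K))\le D(x)$. Part (a) follows from $\operatorname{kl}(a,b)\ge2(a-b)^2$. In (b), $m_K(x)>\alpha$ implies $D(x)>\log|\mathcal M|/(\varepsilon d)$, so Markov's inequality applies. ∎

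For the lower bounds we use three standard facts about a finite centered Gaussian process $(G_i)$; see Vershynin (2018).

- *Sudakov–Fernique:* $E\max_iG_i$ does not decrease when all the quantities $E(G_i-G_j)^2$ increase.
- *Sudakov:* if $m$ of the variables are at mutual $L^2$-distance at least $a$, then $E\max_iG_i\ge ca\sqrt{\log m}$.
- *Concentration:* $\operatorname{Var}(\max_iG_i)\le C\max_i\operatorname{Var}(G_i)$.

**Proof of Theorem 2.5.** Take $\sigma=1$. For $v\in(0,1)$, give $\mu$ the prior $N(0,\frac v{1-v}I_p)$. Then
$$
\mu=vY+\sqrt v\,W,
$$
where $W\sim N(0,I_p)$ is independent of $Y$.

We show that some model has noncoverage mass greater than $\alpha$, with conditional probability given $Y$ tending to one, uniformly in $Y$ and the centers. The same probability bound then holds for some fixed $\mu$. For this $\mu$, the rule that picks a model of largest noncoverage mass is a function of $Y$, and is the required selector.

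(a) Let $B\to\infty$, $g=\lceil\log^2B\rceil$, $R=\lfloor e^{\kappa g}\rfloor$, $k=Bg$ and $p=kR$. Index the coordinates by $(b,j,a)$ with $b\le B$, $j\le g$ and $a\le R$.

A model chooses one value $a_b$ for each block $b$ and contains all coordinates $(b,j,a_b)$. Thus $|\mathcal M|=R^B$. Let $\mathcal L$ be uniform on the $k$ points $x^{b,j}=\sum_a\mathbf e_{b,j,a}$, where $\mathbf e$ denotes a standard basis vector. Then $s_M(x^{b,j})=\mathbf e_{b,j,a_b}$, so $d_M=k$.

We may assume $K\ge K_{naive}$. Choose $v$ close to one and $\alpha'>\alpha$ close to $\alpha$, so that $q=q(K/\sqrt v)$ satisfies $\operatorname{kl}(\alpha',q)<\kappa$. Fix $Y$. Model $M$ misses at $x^{b,j}$ exactly when $W_{b,j,a_b}$ lies outside a fixed interval of length $2K/\sqrt v$. This has probability at least $q$.

Hence the event that $M$ has at least $\alpha'g$ misses in block $b$ has probability at least
$$
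\pi:=P(\operatorname{Bin}(g,q)\ge\alpha'g)=e^{-g\operatorname{kl}(\alpha',q)+o(g)}.
$$
Choose a subevent $A_{M,b}$ of probability exactly $\pi$ that depends only on $(W_{b,j,a_b})_j$. Put $A_M=\bigcap_bA_{M,b}$, so that $P(A_M)=\pi^B$.

If $M$ and $M'$ agree in $r$ blocks, then $P(A_M\cap A_{M'})\le\pi^{2B-r}$. For a uniformly chosen pair of models, $r$ is $\operatorname{Bin}(B,1/R)$. The second moment inequality therefore gives
$$
P\Big(\bigcup_MA_M\Big)\ge\Big(1-\frac1R+\frac1{\pi R}\Big)^{-B}\ge e^{-B/(\pi R)}\to1.
$$
On $A_M$ the noncoverage mass is at least $\alpha'$.

(b) Put $g=\lceil1/\alpha\rceil$ and $B=k/g$, and index the coordinates as before. A model now chooses one value $a_{bj}$ for each pair $(b,j)$.

Let $O$ be an orthogonal $g\times g$ matrix with first row $g^{-1/2}(1,\dots,1)$, and set $x^{b,i}=\sum_{j,a}O_{ij}\mathbf e_{b,j,a}$. For $\alpha'\in(\alpha,1)$, let $\mathcal L$ spread mass $\alpha'$ evenly over the points $x^{b,1}$, and mass $1-\alpha'$ evenly over the other points. For each $M$ the vectors $s_M(x^{b,i})$ are orthonormal. Since $g\alpha'\ge1$, it follows that $d_M=d=B/\alpha'$.

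Fix $Y$. At $x^{b,1}$, the target minus the center equals $\sqrt v\,t_b(M)+c_b(M)$, where
$$
t_b(M)=g^{-1/2}\sum_jW_{b,j,a_{bj}}
$$
and $c_b(M)$ is nonrandom. Choose $\theta_b(M)\in\{-1,1\}$ with $\theta_b(M)c_b(M)\ge0$. A miss occurs whenever $\sqrt v\,\theta_b(M)t_b(M)>K$.

Consider $G_M=\sum_{b,j}\theta_b(M)W_{b,j,a_{bj}}$. Its increments have variances at least as large as those of the same process with all signs positive. With $r=\sqrt{2\log R}$, the Sudakov–Fernique inequality gives
$$
E\max_MG_M\ge k\,E\max_{a\le R}W_{1,1,a}=(1-o(1))kr.
$$
The variance of the maximum is $O(k)$, so the maximizing model has $G_M\ge(1-o_p(1))kr$. Also $E(\max_a|W_{b,j,a}|-r)_+=O(1)$. For the maximizing model we thus have
$$
\sum_{b,j}\big(r-\theta_bW_{b,j,a_{bj}}\big)_+
\le kr-G_M+\sum_{b,j}\big(\max_a|W_{b,j,a}|-r\big)_+=o_p(kr).
$$
For any fixed $\eta>0$, all but $o_p(B)$ blocks therefore satisfy $\theta_bt_b\ge(1-\eta)\sqrt g\,r$.

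Finally, $gr^2=2\log|\mathcal M|/(\alpha'd)$. By (2), we can fix $\alpha'$, $v$ and $\eta$ so that eventually
$$
\sqrt v\,(1-\eta)\sqrt g\,r>(1-\varepsilon)K_\alpha(\log|\mathcal M|/d).
$$
The noncoverage mass is then at least $\alpha'-o_p(1)$. ∎

**Proof of Theorem 2.6.** Here $d_M=k$, so sufficiency follows from Corollary 2.4(a).

For necessity, pass to a subsequence on which $\log|\mathcal M|\ge ak$ with $a>0$. Let $\Gamma$ bound both $p/k$ and the condition number, and let $P_M$ be the projection on the column space of $X[M]$. We claim that, for some $c_2>0$,
$$
P\big(\max_M\|P_MZ\|^2\ge(1+c_2)k\big)\to1. \tag{10}
$$

This suffices. At $\mu=0$, the selector that minimizes the residual sum of squares attains the maximum in (10). Given $Z$, the variable $T_{\hat M}(x_0)$ is distributed as $\|P_{\hat M}Z\|U_1$, where $U$ is uniform on the unit sphere of $\mathbb R^k$. Since $\sqrt k\,U_1$ is asymptotically standard normal, the lower limit of the noncoverage probability is at least $q(K_{naive}/\sqrt{1+c_2})>\alpha$.

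To prove (10), choose $\eta\in(0,1/2)$ with $(e\Gamma/2\eta)^{2\eta}\le e^{a/2}$. A Hamming ball of radius $2\eta k$ then contains at most $e^{ak/2}$ subsets of $\{1,\dots,p\}$. Greedy selection gives at least $e^{ak/2}$ models with $|M\setminus M'|\ge\eta k$ for all distinct pairs.

For such a pair put $A=P_M-P_{M'}$. If $v$ is in the span of the columns indexed by $M\setminus M'$, then
$$
\|Av\|^2=\|(I-P_{M'})v\|^2\ge\|v\|^2/\Gamma.
$$
Hence $E\|AZ\|^2\ge\eta k/\Gamma=:9c_0^2k$. Since $\|A\|\le1$, Gaussian concentration gives $P(\|AZ\|<c_0\sqrt k)\le e^{-c_0^2k/2}$ for large $k$.

Keep $\lceil e^{\gamma k}\rceil$ of these models, where $0<\gamma<\min(a/2,c_0^2/4)$. Write $Z=\sqrt{1-\epsilon}\,Z_1+\sqrt\epsilon\,Z_2$ with independent standard normal vectors $Z_1,Z_2$. With probability tending to one, the vectors $P_MZ_1$ of the retained models are pairwise $c_0\sqrt k$-separated. By the inequalities of Chebyshev and Markov, with probability tending to one at least half of these models also satisfy
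$$
\big|\|P_MZ_1\|^2-k\big|\le k^{2/3}.
$$

Apply Sudakov's inequality and concentration to that half, conditionally on $Z_1$. With probability tending to one, one of its models has $Z_2'P_MZ_1\ge c_1k$, where $c_1>0$ does not depend on $\epsilon$. For this model,
$$
\|P_MZ\|^2\ge(1-\epsilon)(k-k^{2/3})+2\sqrt{\epsilon(1-\epsilon)}\,c_1k.
$$
A sufficiently small fixed $\epsilon$ gives (10). ∎

## Appendix C: Proofs for Section 3

Fix $M$, put $k=|M|$, and drop the subscript $M$. The statistics $\hat T$ and $\hat d$ are invariant under invertible linear transformations of $x[M]$ and positive rescaling of $y$. We may therefore take $x[M]=w$ and $\sigma_M=1$. Define
$$
V=E\,e^2ww',\qquad \xi=V^{-1/2}ew,\qquad S=n^{-1/2}\sum_i\xi_i,
$$
$$
u_x=\frac{V^{1/2}w}{\|V^{1/2}w\|},\qquad d=\|Eu_xu_x'\|^{-1}.
$$

Condition 3.1 implies that the eigenvalues of $V$ lie in $[1/L,C]$, and that $\|\sqrt k\,a'u_x\|_{\psi_2}\le C$ for unit vectors $a$. Hence
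$$
ck\le d\le k. \tag{11}
$$
The vector $\xi$ is centered by the population normal equations, and it has covariance $I_k$. It satisfies (7). Indeed, $a'\xi$ is a product of sub-Gaussian variables, while for $r\ge1$ both $P(e^2>Cr)$ and $P(\|w\|^2>C(k+r))$ are at most $e^{-r}$.

We use Bernstein's inequality in the following form. For $t\le n$, an average of $n$ i.i.d. variables of $\psi_1$-norm at most $A$ is within $CA\sqrt{t/n}$ of its mean, with probability at least $1-2e^{-t}$. Applied on a $1/4$-net of the unit sphere, it gives, for $k+t\le cn$,
$$
P\big(\|S\|^2>C(k+t)\big)\le2e^{-t}. \tag{12}
$$
It also shows that the empirical second moment matrix of i.i.d. vectors, whose one-dimensional marginals have $\psi_2$-norm at most $A$, is within $CA^2\sqrt{(k+t)/n}$ of its mean with the same probability (Vershynin, 2018).

**Lemma C.1.** *For sufficiently small $\rho$, the following holds with probability at least $1-Ce^{-n\rho}$. We have $|\hat d/d-1|\le C\rho^{1/8}$, and for all $x$ with $x[M]\ne0$,*
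$$
\hat T(x)=(1+\theta_x)\,u_x'\tilde S,
\qquad |\theta_x|\le C\rho^{1/8},
\qquad \|\tilde S-S\|\le C\sqrt\rho\,\|S\|.
$$
*The constants depend only on $L$.*

**Proof.** Put $\tau=\rho^{-1/8}$ and
$$
\Delta=\hat\beta-\beta^{(\star)}=n^{-1/2}\hat\Sigma^{-1}V^{1/2}S.
$$
Recall that $k\le n\rho$. Outside an event of the stated probability, the preceding bounds give
$$
\|\hat\Sigma-I\|\le C\sqrt\rho,\qquad
\frac1n\sum_i(w_i'\Delta)^2\le C\rho,\qquad
|\hat\sigma^2-1|\le C\sqrt\rho,
$$
and
$$
\Big\|\frac1n\sum_i\min(e_i^2,\tau)w_iw_i'-V\Big\|\le C\tau\sqrt\rho+C/\tau\le C\rho^{1/8}.
$$

Let $c_i=\min(\hat r_i^2,\tau\hat\sigma^2)-\min(e_i^2,\tau)$. Then $|c_i|\le2\tau$. Since $\hat r_i=e_i-w_i'\Delta$, we also have
$$
|c_i|\le\tau|\hat\sigma^2-1|+2\sqrt\tau\,|w_i'\Delta|,
$$
so that $n^{-1}\sum_i|c_i|\le C\tau\sqrt\rho$.

Put $h=\rho^{-1/4}$. For a unit vector $a$, the variable $((a'w)^2-h)_+$ has bounded $\psi_1$-norm and mean at most $C/h$. Apply Bernstein's inequality to it for all $a$ in a $1/4$-net. With probability at least $1-2e^{-n\rho}$,
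$$
\begin{aligned}
\frac1n\sum_i|c_i|(a'w_i)^2
&\le\frac hn\sum_i|c_i|+\frac{2\tau}n\sum_i\big((a'w_i)^2-h\big)_+\\
&\le C\tau(h\sqrt\rho+h^{-1}+\sqrt\rho)\le C\rho^{1/8}.
\end{aligned}
$$
Thus $\|\hat V-V\|\le C\rho^{1/8}$, and consequently
$$
(1-C\rho^{1/8})V\preceq n\hat C\preceq(1+C\rho^{1/8})V. \tag{13}
$$
The representation of $\hat T$ follows with $\tilde S=V^{-1/2}\hat\Sigma^{-1}V^{1/2}S$.

For positive semidefinite matrices $A$ and $B$, the quantity $\|A^{1/2}BA^{1/2}\|$ is increasing in each argument. By (13), $1/\hat d$ is therefore within a factor $1+O(\rho^{1/8})$ of $\|n^{-1}\sum_iu_{x_i}u_{x_i}'\|$. The second moment bound for the vectors $\sqrt k\,u_{x_i}$ shows that this norm differs from $1/d$ by at most $C\sqrt\rho/k\le C\sqrt\rho/d$. ∎

**Proof of Theorem 3.2.** Fix $\varepsilon\in(0,1-\alpha)$. We show that, for large $n$ and uniformly in $M$, the noncoverage mass exceeds $\alpha+2\varepsilon$ with probability at most $Ce^{-\ell}$. Since $\sum_Me^{-\ell_M}\le\delta\to0$, this proves the coverage claim. The claim about $\hat d_M$ follows from (11), Lemma C.1 and the same union bound.

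*Reduction to $S$.* Put $K=K_\alpha(\ell/d)$. Continuity, positivity and (2) imply that $K_\alpha(\kappa)^2\ge c(1+\kappa)$. They also imply that $K_\alpha(\lambda\kappa)/K_\alpha(\kappa)\to1$ as $\lambda\to1$, uniformly in $\kappa\ge0$.

Fix a small $\eta>0$. On the event of Lemma C.1 and for large $n$, a miss at $x$ therefore implies
$$
|u_x'S|>(1-2\eta)K
\quad\text{or}\quad
|u_x'(\tilde S-S)|>\eta K.
$$
By (11) and (12) with $t=\ell$, outside an event of probability $2e^{-\ell}$ the second possibility has $\mathcal L$-measure at most
$$
\frac{\|\tilde S-S\|^2}{d\eta^2K^2}\le\frac{C\rho(k+\ell)}{\eta^2(d+\ell)}=o(1).
$$
It remains to find a fixed $\eta>0$ for which $F_\eta=\mathcal L\{x:|u_x'S|>(1-2\eta)K\}$ satisfies
$$
P(F_\eta>\alpha+\varepsilon)\le e^{-\ell}. \tag{14}
$$

*Large $\ell/d$.* For a unit vector $a$ and $0\le\lambda\le c\sqrt n$, (7) gives
$$
\log Ee^{\lambda a'S}\le\tfrac12\lambda^2(1+C\lambda/\sqrt n).
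$$
For fixed $\eta_1>0$ and large $n$, it follows that $P(a'S>(1+\eta_1)\sqrt{2t})\le e^{-t}$ for all $t\le2n\rho$.

Apply this on an $\eta_1$-net of size at most $(3/\eta_1)^k$, with $t=\ell+k\log(3/\eta_1)$. By (2) and (11), there is $\kappa_0=\kappa_0(\eta_1)$ such that $\ell/d\ge\kappa_0$ implies
$$
t\le(1+\eta_1)\ell,\qquad K^2\ge(1-\eta_1)\frac{2\ell}{\alpha d}.
$$
With probability at least $1-e^{-\ell}$, Markov's inequality then gives, for every $\eta\le\eta_1$,
$$
F_\eta\le\frac{\|S\|^2}{d(1-2\eta_1)^2K^2}
\le\frac{\alpha(1+\eta_1)^3}{(1-\eta_1)^3(1-2\eta_1)^2}.
$$
Fix $\eta_1$ so that the right-hand side is at most $\alpha+\varepsilon$. This also fixes $\kappa_0$.

*Bounded $\ell/d$.* Now let $\ell/d\le\kappa_0$, so that $K$ lies in the compact interval $[K_{naive},K_\alpha(\kappa_0)]$. Put $q'=q((1-3\eta)K)$. By compactness, we can fix $\eta\in(0,\eta_1]$ and $\gamma>0$ such that, throughout this interval,
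$$
q'\le\alpha+\varepsilon/2,\qquad
\operatorname{kl}(\alpha+\varepsilon,q')\ge\operatorname{kl}(\alpha,q(K))+\gamma.
$$

Choose a smooth function $\chi$ with
$$
\mathbf 1(|s|>1-2\eta)\le\chi(s)\le\mathbf 1(|s|>1-3\eta).
$$
Let $\lambda>0$ maximize $\lambda(\alpha+\varepsilon)-\log(1-q'+q'e^\lambda)$. The functions $\varphi(s)=\lambda\chi(s/K)$ and their first four derivatives are bounded uniformly over the range of $K$. Lemma A.1(a) gives
$$
P(F_\eta>\alpha+\varepsilon)
\le\exp\big(-d\operatorname{kl}(\alpha+\varepsilon,q')+Ck\sqrt\rho\big)
\le\exp(-\ell-\gamma d+Ck\sqrt\rho).
$$
By (11), this proves (14) for large $n$. ∎

**Proof of Theorem 3.3.** Choose $\gamma_n\to0$ with $H(\hat M)/(\gamma_nk_n)\to0$, and set
$$
\mathcal M_0=\{M\in\mathcal M:\ |M|\ge k_n,\ \pi_M\ge e^{-\gamma_nk_n}\}.
$$
Then $|\mathcal M_0|\le e^{\gamma_nk_n}$. Markov's inequality for $\log(1/\pi_{\hat M})$ gives $P(\hat M\in\mathcal M_0)\to1$.

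Fix a bounded function $f$ with four bounded derivatives. Let $h_n:\mathbb R^p\to[-1,1]$ be nonrandom and measurable. For a given model put
$$
I=\int h_n(x)\big(f(u_x'S)-Ef(N)\big)\,d\mathcal L.
$$
Apply Lemma A.1(a) with $\varphi_x=\pm\lambda h_n(x)(f-Ef(N))$. Hoeffding's lemma gives $\log Ee^{\varphi_x(N)}\le C\lambda^2$. For $\varepsilon>0$, a sufficiently small fixed $\lambda>0$ and large $n$, we obtain
$$
P(|I|>\varepsilon)\le2\exp\big(-d(\lambda\varepsilon-C\lambda^2)+Ck\sqrt\rho\big)\le2e^{-ck}.
$$

By Lemma C.1, (11) and (12) with $t=k$, outside an event of probability $Ce^{-k}$,
$$
\int|\hat T(x)-u_x'S|\,d\mathcal L\le C\rho^{1/8}\|S\|/\sqrt d\le C\rho^{1/8}.
$$
A union bound over $\mathcal M_0$ now yields
$$
\int h_n(x)\big(f(\hat T_{\hat M}(x))-Ef(N)\big)\,d\mathcal L\to0
\quad\text{in probability}. \tag{15}
$$

For every $\varepsilon>0$, there are finitely many such functions $f_1,\dots,f_m$ with
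$$
\sup_t|P(T\le t)-\Phi(t)|\le\varepsilon+\sum_j|Ef_j(T)-Ef_j(N)|
$$
for every random variable $T$. They are obtained by smoothing indicators on a fine grid of normal quantiles. Hence (15) with $h_n=1$ proves (5).

Finally, let $h_n(x)$ be the sign of $Ef(\hat T_{\hat M}(x))-Ef(N)$. The left-hand side of (15) is bounded, so taking expectations gives
$$
\int\big|Ef(\hat T_{\hat M}(x))-Ef(N)\big|\,d\mathcal L\to0.
$$
Applying this to $f_1,\dots,f_m$ proves (6). ∎
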